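\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\dd}{\,\mathrm d}

\title[Non-uniqueness for diffusion with size exclusion]{On uniqueness and non-uniqueness in multi-species diffusion with size exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

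\begin{abstract}
We study the cross-diffusion system for $n+1$ species with size exclusion in the uniformly parabolic case, where all pairs of species interact. Hopf and Burger proved that positive Lipschitz solutions are stable, and hence unique, among weak solutions. We show that continuity of the reference solution is enough, and that small jumps are also admissible.

Our main result is that uniqueness fails for large jumps. For every $n\ge3$ there are positive coefficients such that, in every smooth bounded domain of any dimension, a strictly positive initial datum taking only two values gives rise to at least three global weak solutions. All three satisfy the entropy balance with equality.
\end{abstract}

\maketitle

\section{Introduction}

Entropy methods yield global weak solutions for many cross-diffusion systems with volume filling \cite{BDPS,J,ZJ}. Whether these solutions are unique has remained open, except for systems that decouple or nearly do so. We answer this question in the negative for the standard model of particles exchanging sites on a lattice.

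Let $\Om\subset\R^d$, $d\ge1$, be a smooth bounded domain. The densities $u=(u_0,\dots,u_n)$ obey
\begin{equation}\label{eq:sys}
\partial_tu=\nabla\cdot(A(u)\nabla u)\ \text{ in }\Om,\qquad A(u)\partial_\nu u=0\ \text{ on }\partial\Om,
\end{equation}
where
\[
(A(u)\xi)_i=\sum_{j\ne i}K_{ij}(u_j\xi_i-u_i\xi_j).
\]
They take values in the closure of the simplex $\cS=\{u\in(0,\infty)^{n+1}:\sum_iu_i=1\}$, whose tangent space is $\T=\{\xi:\sum_i\xi_i=0\}$. Formally, \eqref{eq:sys} is a gradient flow of the entropy
\[
\mathcal H(u)=\int_\Om\sum_i\lambda(u_i)\dd x,\qquad\lambda(s)=s\log s-s+1.
\]

\paragraph{\bf Hypothesis}
Throughout, we assume \emph{full interactions}:
\begin{equation}\tag{H}\label{H}
K_{ij}=K_{ji}>0\quad\text{for all }i\ne j.
\end{equation}
We put $K_{ii}=0$ and $\kappa=\min_{i\ne j}K_{ij}$.

\paragraph{\bf Approach}
The relative entropy of two solutions $u,\tu$ grows at a rate controlled by $\int|u-\tu|^2|\nabla\tu|^2$. For our stability estimate we insert a weight into the relative entropy. The dissipation of the weight absorbs this term if the jumps of $\tu$ are small.

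For large jumps we construct several self-similar solutions of one Riemann problem. Two abundant species, $0$ and $3$, form an almost sharp interface, which two dilute species, $1$ and $2$, cross in opposite directions. On the left, species $1$ can essentially move only by exchange with species $2$. On the right the roles are reversed. If the level $\gamma$ of species $2$ at the interface drops, species $1$ is carried away more slowly and piles up. This helps species $2$ to escape to the right, which lowers $\gamma$ further. In a suitable limit, the balance of fluxes becomes
\begin{equation}\label{eq:toy}
\gamma+\frac{256\,\gamma}{\gamma^{3/2}+4}=80,
\end{equation}
and this equation has three positive roots.

\subsection{Main results}
We use the solution concept of \cite{HB}.

\begin{definition}
A \emph{weak solution} on $[0,T]$ is an $\bS$-valued function $u\in L^2(0,T;H^1(\Om))$ with $\partial_tu\in L^2(0,T;H^1(\Om)^*)$ such that
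\[
\int_0^T\langle\partial_tu,\psi\rangle\dd t+\int_0^T\!\!\int_\Om A(u)\nabla u:\nabla\psi\dd x\dd t=0
\quad\text{for all }\psi\in L^2(0,T;H^1(\Om)).
\]
A \emph{global entropy solution} is a weak solution on every $[0,T]$ with $\sqrt{u_i}\in L^2(0,T;H^1(\Om))$ for all $i$ and $T$.
\end{definition}

\begin{theorem}[Stability without gradient bounds]\label{thm:stab}
Assume \eqref{H}. There are $\iota,C>0$, depending only on $(K_{ij})$ and $d$, with the following property. Let $\tu$ be a weak solution on $[0,T]$ such that $\|\tu-z\|_{L^\infty}\le\iota$ for some $L$-Lipschitz map $z:[0,T]\times\overline\Om\to\bS$, where $L\ge1$. Then every weak solution $u$ on $[0,T]$ satisfies, for $t\le T$,
\[
\|u(t)-\tu(t)\|_{L^2}^2+\int_0^t\|\nabla(u-\tu)\|_{L^2}^2\dd\tau\le Ce^{CL^2t}\|u(0)-\tu(0)\|_{L^2}^2.
\]
In particular, a weak solution that is continuous on $[0,T]\times\overline\Om$ is the only weak solution with its initial datum.
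\end{theorem}

Our main result shows that the hypothesis on $\tu$ cannot be dropped.

\begin{theorem}[Non-uniqueness]\label{thm:non}
For every $n\ge3$ there are coefficients satisfying \eqref{H} and states $u_-,u_+\in\cS$ such that the following holds. For every $d\ge1$, every smooth bounded domain $\Om\subset\R^d$ and every ball $D\Subset\Om$, system \eqref{eq:sys} has at least three global entropy solutions with initial datum
\[
\uin=u_-\ \text{ in }D,\qquad\uin=u_+\ \text{ in }\Om\setminus D.
\]
For any two of them, $t^{-1/4}\|u(t)-\tu(t)\|_{L^2(\Om)}$ has a positive limit as $t\downarrow0$.
\end{theorem}

Theorem~\ref{thm:non} rests on a result for the Riemann problem. A \emph{profile} joining $u_-\in\cS$ to $u_+\in\cS$ is a smooth solution $U:\R\to\cS$ of
\begin{equation}\label{eq:prof}
(A(U)U')'+yU'=0,\qquad U(\pm\infty)=u_\pm.
\end{equation}
It defines a solution $U(x/\sqrt{2t})$ on the real line which is uniformly positive, and smooth except at $(t,x)=(0,0)$.

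\begin{theorem}[Multiple profiles]\label{thm:prof}
For every $n\ge3$ there are coefficients satisfying \eqref{H} and states $u_\pm\in\cS$ that are joined by at least three distinct profiles. For $n=3$, the set of such $((K_{ij})_{i<j},u_-,u_+)$ has non-empty interior in $(0,\infty)^6\times\cS^2$.
\end{theorem}

For $n=1$, system \eqref{eq:sys} is the heat equation. We do not settle the case $n=2$. Nor do we decide whether uniqueness can fail for smooth data; by Theorem~\ref{thm:stab}, this would require a loss of continuity.

\subsection{Previous literature}
Literature on uniqueness:
\begin{itemize}
\item Weak solutions are unique for certain systems that decouple \cite{CJ,ZJ}. Uniqueness results for \eqref{eq:sys} with nearly equal coefficients are given in \cite{BBEP}.
\item Under \eqref{H}, Hopf and Burger \cite[Theorem~1.3]{HB} prove stability of strictly positive Lipschitz solutions among entropy solutions. Heitzinger and J\"ungel \cite{HJ} treat a general class of volume-filling systems.
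\item Geltner, Heitzinger and J\"ungel \cite{GHJ} remove the positivity assumption by means of the glued entropy of \cite{BRZ}. They also replace the Lipschitz bound by an integrability condition on $\nabla\tu$; see Remark~\ref{rem:GHJ}.
\item Mielke and Schindler \cite{MS} obtain existence and uniqueness of similarity profiles for diffusion systems with a monotone structure.
\end{itemize}
Literature on non-uniqueness:
\begin{itemize}
\item Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and Elbar and Parker \cite{EP} prove non-uniqueness for two species driven by a common pressure and by different external drifts. Such systems are hyperbolic--parabolic.
\item Multiple similarity solutions are known for diffusion couples with a moving phase boundary, going back to Coates and Kirkaldy; see \cite{CMSB}.
\item Deriving non-uniqueness from forward self-similar solutions is an established strategy. See \cite{GGM} for the harmonic map flow, and \cite{JS,ABC} for its use, together with localisation, in the Navier--Stokes equations.
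\end{itemize}

\subsection{New aspects of the present results}
To our knowledge, Theorem~\ref{thm:non} is the first non-uniqueness result for a uniformly parabolic volume-filling system with entropy structure. It involves no drift, reaction or forcing, and no species is absent anywhere initially. Theorem~\ref{thm:stab} differs from the results of \cite{HB,HJ,GHJ} in asking nothing of $\nabla\tu$ beyond what every weak solution has.

\begin{remark}\label{rem:GHJ}
In the preprint \cite[Definition~2, Theorem~2]{GHJ}, the condition on the strong solution is stated as $\nabla\tu\in L^2(0,T;L^p)$ with $p>d$. For $d=1$ and $p=2$, every weak solution meets it. Theorem~\ref{thm:non} therefore shows that this time exponent is insufficient. The discrepancy comes from the interpolation step. For $p>d$ and $p\ge2$, the inequalities of H\"older, Gagliardo--Nirenberg and Young give
\[
\int_\Om|r|^2|\nabla\tu|^2\le C\|\nabla\tu\|_{L^p}^2\|r\|_{H^1}^{2d/p}\|r\|_{L^2}^{2-2d/p}
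\le\delta\|r\|_{H^1}^2+C_\delta\|\nabla\tu\|_{L^p}^{2p/(p-d)}\|r\|_{L^2}^2 .
\]
So the argument of \cite{GHJ} requires $\nabla\tu\in L^{2p/(p-d)}(0,T;L^p)$. Our solutions on the line satisfy $\|\partial_xu(t)\|_{L^p}^{2p/(p-1)}=c_p/t$, and miss this condition only by a logarithm.
\end{remark}

\subsection{Outline}
Section~\ref{sec:pre} collects preliminary facts. Theorems~\ref{thm:stab}, \ref{thm:prof} and~\ref{thm:non} are proved in Sections~\ref{sec:stab}, \ref{sec:prof} and~\ref{sec:loc}, respectively. Appendix~\ref{app:aux} contains two linear lemmas, and Appendix~\ref{app:not} lists our conventions.

\section{Preliminaries}\label{sec:pre}

\subsection{Existence and entropy balance}
The following result comes from \cite[Theorem~2]{J}. For this formulation see \cite[Theorem~2.5, Proposition~3.1, Lemma~2.3]{HB}.

\begin{theorem}\label{thm:ex}
Assume \eqref{H}. Every measurable $\uin:\Om\to\bS$ is the initial datum of a global entropy solution. Every global entropy solution satisfies, for all $t>0$,
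\[
\mathcal H(u(t))+2\sum_{i,j}K_{ij}\int_0^t\!\!\int_\Om\big|\sqrt{u_j}\nabla\sqrt{u_i}-\sqrt{u_i}\nabla\sqrt{u_j}\big|^2=\mathcal H(u(0)),
\]
and $4\kappa\sum_i\int_0^t\!\int_\Om|\nabla\sqrt{u_i}|^2\le\mathcal H(u(0))$.
\end{theorem}

\subsection{Algebraic estimates}
The map $(u,\xi)\mapsto A(u)\xi$ is bilinear, antisymmetric and $\T$-valued. In particular, $\nabla\cdot(A(u)\nabla u)=A(u)\Delta u$ for smooth $u$. As in \cite{BRZ,GHJ}, we use an entropy density that is smooth on $\bS$. For the present system a shift suffices.

\begin{lemma}\label{l:coer}
Assume \eqref{H}. Let $h(u)=\sum_i\lambda(u_i+\theta)$ and $H=D^2h$. If $\theta\in(0,1)$ is small enough, then
\[
\xi\cdot H(u)A(u)\xi\ge\tfrac\kappa4|\xi|^2\qquad\text{for all }u\in\bS,\ \xi\in\T.
\]
In particular, the eigenvalues of $A(u)|_\T$ have positive real parts.
\end{lemma}

\begin{proof}
Put $\mathbf 1=(1,\dots,1)$, $z=u+\theta\mathbf 1$ and $Q=\sum_i\xi_i^2/z_i$. Since $\sum_i\xi_i=0$,
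\[
\xi\cdot H(u)A(z)\xi=\frac12\sum_{i,j}K_{ij}z_iz_j\Big(\frac{\xi_i}{z_i}-\frac{\xi_j}{z_j}\Big)^2\ge\kappa Q\sum_jz_j\ge\kappa Q.
\]
Moreover, $|H(u)\xi|^2\le Q/\theta$ and $|\xi|^2\le2Q$, so that $\theta|\xi\cdot H(u)A(\mathbf 1)\xi|\le C\sqrt\theta\,Q$. The claim follows from $A(u)=A(z)-\theta A(\mathbf 1)$.
\end{proof}

We fix such a $\theta$ and write $h(u|\tu)=h(u)-h(\tu)-Dh(\tu)\cdot(u-\tu)$.

\subsection{Profile equations at infinity}
We will meet several systems of the form
\begin{equation}\label{eq:tail}
X'=P(y,X)F+r(y,X),\qquad F'=-yX'.
\end{equation}
By reflection, the next lemma also applies at $-\infty$.

\begin{lemma}\label{l:tail}
Let $P_\infty$ be a real matrix whose eigenvalues have positive real parts. There is $\eta>0$ with the following properties.
\begin{itemize}
\item[(a)] If $r=0$, and $|P-P_\infty|\le\eta$ along a solution for all large $y$, then $F=O(e^{-cy^2})$.
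\item[(b)] Let $(X^k,F^k)$ be maximal solutions of \eqref{eq:tail} with coefficients $P^k,r^k$. Suppose that they converge locally uniformly on $[1,\infty)$ to a function $(X,F)$ with limit $(X_\infty,0)$ at $+\infty$. Suppose also that, for a neighbourhood $\mathcal O$ of $X_\infty$, the coefficients are smooth on $[1,\infty)\times\mathcal O$ and satisfy there
\[
|P^k-P_\infty|\le\eta,\qquad\int_1^\infty\sup_{\mathcal O}|r^k(y,\cdot)|\dd y\to0.
\]
Then, for large $k$, $X^k$ exists on $[1,\infty)$ and has a limit at $+\infty$. Moreover, $X^k\to X$ uniformly on $[1,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lyapunov's theorem there are a scalar product and $\eta,c>0$ such that $\langle PF,F\rangle\ge c|F|^2$ whenever $|P-P_\infty|\le\eta$. In the associated norm, $|F|'\le-cy|F|+y|r|$ almost everywhere. This proves (a).

It also gives $(|F|/y)'\le-c|F|+|r|$. Hence, for $Y\ge1$ and as long as $X^k$ stays in $\mathcal O$,
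\[
\int_Y^y|(X^k)'|\le C\Big(|F^k(Y)|+\int_Y^y|r^k|\Big).
\]
By choosing first $Y$ and then $k$ large, we make both the right-hand side and $|X^k(Y)-X_\infty|$ arbitrarily small. Then $X^k$ cannot leave a small ball about $X_\infty$. So the solution is global, and $X^k$ has small total variation on $[Y,\infty)$. This proves (b).
\end{proof}

\section{Stability of solutions with small jumps}\label{sec:stab}

\subsection{Relative entropy estimates}
We first recall the usual computation (cf.\ \cite{HB,GHJ}). For $\bS$-valued functions $u,\tu\in H^1(\Om)$, set
\begin{gather*}
r=u-\tu,\qquad\eta=h(u|\tu),\qquad p=Dh(u)-Dh(\tu),\qquad q=p-H(\tu)r,\\
J=A(u)\nabla u,\qquad\tilde J=A(\tu)\nabla\tu,\qquad Q=|r||\nabla\tu|.
\end{gather*}
Then $D_u\eta=p$ and $D_{\tu}\eta=q-p$. By Taylor's theorem, $\eta\sim|r|^2$, $|p|\le C|r|$, $|q|\le C|r|^2$, and
\[
\nabla p=H(u)\nabla r+O(Q),\qquad J-\tilde J=A(u)\nabla r+O(Q),\qquad|\nabla\eta|+|\nabla q|\le C|r|(|\nabla r|+Q).
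\]
Lemma~\ref{l:coer} and Young's inequality give
\begin{equation}\label{eq:rho}
\rho:=-\nabla p:(J-\tilde J)-\nabla q:\tilde J\le-c|\nabla r|^2+CQ^2.
\end{equation}

We use the chain rule $\frac{\mathrm d}{\mathrm dt}\int_\Om\Phi(v)=\langle\partial_tv,D\Phi(v)\rangle$ for smooth $\Phi$ and bounded $v\in L^2(0,T;H^1)$ with $\partial_tv\in L^2(0,T;(H^1)^*)$. It follows by mollification in time.

As a first application, let $u$ be a weak solution. Let $\tu$ be smooth and $\bS$-valued, with $\partial_\nu\tu=0$ and residual $\mathcal R=\partial_t\tu-\nabla\cdot\tilde J$. Then
\begin{equation}\label{eq:res}
\frac{\mathrm d}{\mathrm dt}\int_\Om\eta=\int_\Om\big(\rho-H(\tu)r\cdot\mathcal R\big)
\le C\|\nabla\tu\|_{L^\infty}^2\|r\|_{L^2}^2+C\|r\|_{L^2}\|\mathcal R\|_{L^2}.
\end{equation}

\subsection{Weighted stability estimate}
Absorbing quadratic gradient terms by a convex weight is a classical device for harmonic maps with small range \cite{JK}. Here the weight is built from the entropy.

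\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\iota\le1$. The constants $c,C$ below do not depend on $\iota$ or $L$. Define
\[
\omega=1+\iota^{-1}h(\tu|z),\qquad m=D_{\tu}\omega=\iota^{-1}\big(Dh(\tu)-Dh(z)\big).
\]
Since $|\tu-z|\le\iota$, we have $1\le\omega\le C$ and $|m|+|D_z\omega|\le C$. Thus $|\nabla\omega|\le C(|\nabla\tu|+L)$. By Lemma~\ref{l:coer},
\[
\nabla m:\tilde J\ge\iota^{-1}\big(c|\nabla\tu|^2-CL^2\big).
\]
Apply the chain rule to $\omega\eta$ as a function of $(u,\tu,z)$. Test the equation for $u$ with $\omega p$, and that for $\tu$ with $\omega(q-p)+\eta m$. Using \eqref{eq:rho}, we find
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\Om\omega\eta
&=\int_\Om\Big(\omega\rho-\nabla\omega\cdot\big(p\cdot(J-\tilde J)+q\cdot\tilde J\big)-\nabla\eta\cdot(m\cdot\tilde J)\\
&\hspace{45mm}-\eta\nabla m:\tilde J+\eta D_z\omega\cdot\partial_tz\Big)\\
&\le\int_\Om\Big(-c|\nabla r|^2+C(Q+L|r|)(|\nabla r|+Q)-\frac c\iota Q^2+\frac C\iota L^2|r|^2\Big)\\
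&\le\int_\Om\Big(-\frac c2|\nabla r|^2+\Big(C-\frac c\iota\Big)Q^2+\frac C\iota L^2|r|^2\Big).
\end{align*}
Fix $\iota$ so small that the coefficient of $Q^2$ is negative. Since $\omega\eta\sim|r|^2$, Gronwall's lemma yields the estimate. The last assertion holds because a continuous map into the convex set $\bS$ is a uniform limit of Lipschitz maps into $\bS$.
\end{proof}

\section{Multiple self-similar profiles}\label{sec:prof}

\subsection{Scaling and the reduced system}
Let $n=3$. With small parameters $\ve,\sigma,\delta>0$, to be chosen in this order, we take
\[
K_{02}=1,\qquad K_{13}=\ve^6,\qquad K_{03}=\sigma^2,\qquad K_{12}=\delta^{-1},\qquad K_{01}=K_{23}=\delta.
\]
Write $U_1=\delta e_1$, $U_2=\delta e_2$, $U_3=s$ and $U_0=1-s-\delta(e_1+e_2)$. In terms of $X=(e_1,e_2,s)$, the differential equation in \eqref{eq:prof} is equivalent to
\begin{equation}\label{eq:full}
F_i=v_iX_i'-X_iv_i',\qquad F_i'=-yX_i',\qquad i=1,2,3,
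\end{equation}
where $v_i=\sum_jK_{ij}U_j$. Explicitly,
\[
v_1=\ve^6s+e_2+\delta U_0,\qquad v_2=U_0+e_1+\delta s,\qquad v_3=\sigma^2U_0+\ve^6\delta e_1+\delta^2e_2.
\]
Thus $(F_1,F_2,F_3)=\mathbb A_\delta(X)X'$ with a matrix $\mathbb A_\delta(X)$ that is polynomial in $(\delta,X)$.

Now set $\delta=0$. Then $v_1=\ve^6s+e_2$, $v_2=1-s+e_1$, and
\begin{equation}\label{eq:A0}
\mathbb A_0=\begin{pmatrix}B&\mathbf b\\0&\sigma^2\end{pmatrix},\qquad
B=\begin{pmatrix}v_1&-e_1\\-e_2&v_2\end{pmatrix},\qquad
\mathbf b=\begin{pmatrix}-\ve^6e_1\\e_2\end{pmatrix}.
\end{equation}
For $e\in(0,\infty)^2$ and $s\in[0,1]$, the matrix $B$ has positive trace and determinant. So the eigenvalues of $B$ and of $\mathbb A_0$ have positive real parts.

The third equation becomes $\sigma^2s''+ys'=0$. Its solution with limits $s_\pm$ at $\pm\infty$ is
\begin{equation}\label{eq:s}
s(y)=\frac{s_++s_-}2+\frac{s_+-s_-}2E\Big(\frac y\sigma\Big),\qquad
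E(y):=\beta\int_0^y\exp(-r^2/2)\dd r,
\end{equation}
where $\beta=\sqrt{2/\pi}$.

In the first two equations we eliminate $s'$ by introducing $g_i=e_i/v_i$ and $Z_i=F_i+ye_i$. For each $s\in[0,1]$, the map $e\mapsto g$ is a diffeomorphism from $(0,\infty)^2$ onto $\Gamma=\{g\in(0,\infty)^2:g_1g_2<1\}$. Its inverse is given by
\begin{equation}\label{eq:inv}
e_i=g_iv_i,\qquad v_1=\frac{\ve^6s+(1-s)g_2}{1-g_1g_2},\qquad v_2=\frac{1-s+\ve^6sg_1}{1-g_1g_2}.
\end{equation}
Since $F_i=v_i^2g_i'$, we arrive at the \emph{reduced system}
\begin{equation}\label{eq:red}
g_i'=\frac{Z_i-ye_i}{v_i^2},\qquad Z_i'=e_i,\qquad i=1,2.
\end{equation}
Its right-hand side is smooth in $(y,g,Z,s)\in\R\times\Gamma\times\R^2\times[0,1]$. Hence \eqref{eq:red} also makes sense for the sharp interface $s=\mathbf 1_{\{y>0\}}$, with $g$ and $Z$ continuous across $y=0$.

We shoot from $y=0$. For $\mathbf p=(\gamma_1,\gamma_2,f_1,f_2)\in(0,\infty)^4$, we prescribe
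\begin{equation}\label{eq:data}
g_1(0)=\ve^{-3}\gamma_1,\quad g_2(0)=\ve^4\gamma_2,\quad F_1(0)=\ve^3\beta f_1,\quad F_2(0)=-\ve^4\beta f_2.
\end{equation}
Note that $g(0)\in\Gamma$ for small $\ve$. We record the scaled limits
\[
\Lambda(e)=\big(\ve^{-1}e_1(-\infty),\ \ve^{-4}e_2(-\infty),\ e_1(+\infty),\ \ve^{-4}e_2(+\infty)\big).
\]

\subsection{The sharp-interface problem}
Define $\Theta:(0,\infty)^4\to\R^4$ by
\[
\Theta(\mathbf p)=\Big(\gamma_1\gamma_2-\frac{f_1}{\sqrt{\gamma_2}},\ \ \gamma_2+f_2,\ \ f_1,\ \ f_1\gamma_2-\frac{f_2}{\gamma_1}-\frac{f_2}{\sqrt{f_1}}\Big).
\]

\begin{proposition}\label{p:lim}
Let $\mathcal P$ be a compact subset of $\Theta^{-1}((0,\infty)^4)$, and let $s=\mathbf 1_{\{y>0\}}$. For small $\ve$ and all $\mathbf p\in\mathcal P$, the solution of \eqref{eq:red}, \eqref{eq:data} exists on $\R$, and $e$ has limits at $\pm\infty$. As $\ve\to0$, we have $\Lambda(e)\to\Theta(\mathbf p)$ uniformly on $\mathcal P$.
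\end{proposition}

\begin{proof}
Constants in this proof depend only on $\mathcal P$. On each open half-line $s$ is constant. There we have $Be''+ye'=0$ and $e_2'=F_2/v_2+g_2e_1'$. It follows that
\begin{equation}\label{eq:half}
\begin{aligned}
e_1''&=-\frac y{\det B}\Big((v_2+g_2e_1)e_1'+\frac{e_1}{v_2}F_2\Big),&
F_2'&=-y\Big(\frac{F_2}{v_2}+g_2e_1'\Big),\\
e_1'&=\frac{v_2F_1+e_1F_2}{\det B},&g_2'&=\frac{F_2}{v_2^2}.
\end{aligned}
\end{equation}
Put $w=\ve^{-4}g_2$ and $N=-\ve^{-4}F_2$, so that $w(0)=\gamma_2$ and $N(0)=\beta f_2$. With $G$ a suitable multiple of $e_1'$, the first line of \eqref{eq:half} will take the form
\begin{equation}\label{eq:GN}
G'=-\ell^{-2}y\,aG+\mu\,y\,bN,\qquad N'=-y\,bN+\nu\,\ell^{-2}y\,aG,
\end{equation}
with $a,b,\mu,\nu>0$ and $G(0),N(0)>0$. This system is cooperative, so $G$ and $N$ stay positive. For small $\mu,\nu$, Lemma~\ref{l:GN} compares them with the uncoupled solutions $G_0,N_0$.

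\smallskip
\emph{Step 1: the right half-line.}
Let $[0,y_*)$ be the maximal interval of existence. Here $v_2=e_1$, $e_2=\ve^4we_1$ and $\det B=\ve^6e_1$. Set $\ell=\ve^3$ and $G=\ell e_1'$. Then $w'=-N/e_1^2$, and \eqref{eq:GN} holds with
\[
a=1+\ve^4w,\qquad b=1/e_1,\qquad\mu=\ve,\qquad\nu=\ve^3w/a.
\]
By \eqref{eq:inv} and \eqref{eq:half},
\[
e_1(0+)=\frac{\ell\gamma_1}{1-\ve\gamma_1\gamma_2},\qquad G(0)=\beta(f_1-\ve f_2).
\]
Since $G,N>0$, the function $e_1$ increases and $w$ decreases. In particular $0<w\le\gamma_2$, so $\nu\le\ve$ for small $\ve$. Lemma~\ref{l:GN} gives
\[
\ell^{-1}\int_0^yG=f_1E(y/\ell)+O\big(\ve\min\{y/\ell,1\}\big).
\]
As $E(r)\sim\min\{r,1\}$ for $r\ge0$, this means that
\begin{equation}\label{eq:e1}
e_1=(1+O(\ve))\,\bar e\quad\text{on }(0,y_*),\qquad\bar e(y):=\ell\gamma_1+f_1E(y/\ell).
\end{equation}

In particular $b\ge c$. Define
\[
\bar N(y)=\beta f_2\exp\Big(-\int_0^y\frac r{\bar e(r)}\dd r\Big)\le C\exp(-cy^2).
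\]
By \eqref{eq:e1} and Lemma~\ref{l:GN}, we have $N-\bar N=O(\ve)$ in both $L^1(0,y_*)$ and $L^\infty(0,y_*)$. On $[0,\ell]$ we have $\bar e\ge c(\ell+y/\ell)$, whence $\int_0^\ell\bar e^{-2}\le C$. On $[\ell,\infty)$ we have $\bar e\ge c$. Therefore
\[
w(y)=\gamma_2-\int_0^y\frac{\bar N}{\bar e^2}+O(\ve)\qquad\text{on }[0,y_*).
\]
We split the integral at $\ell$ and substitute $y=\ell^2r$ in the first part. The lower bounds on $\bar e$ justify dominated convergence, which gives
\begin{align*}
\int_0^\ell\frac{\bar N}{\bar e^2}&\to\int_0^\infty\frac{\beta f_2\dd r}{(\gamma_1+\beta f_1r)^2}=\frac{f_2}{\gamma_1f_1},\\
\int_\ell^\infty\frac{\bar N}{\bar e^2}&\to\frac{\beta f_2}{f_1^2}\int_0^\infty\exp\Big(-\frac{y^2}{2f_1}\Big)\dd y=\frac{f_2}{f_1^{3/2}}.
\end{align*}
The same limits hold along convergent sequences of parameters, so they are uniform on $\mathcal P$.

Thus $w\ge\Theta_4(\mathbf p)/f_1-o(1)\ge c$. Together with \eqref{eq:e1}, this keeps $e$ in a compact subset of $(0,\infty)^2$, and so $y_*=\infty$. The limits of $e_1$ and $w$ at $+\infty$ exist by monotonicity. As $\ve\to0$, they tend to $f_1$ and $\Theta_4(\mathbf p)/f_1$. This proves the claim for the last two components of $\Lambda$.

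\smallskip
\emph{Step 2: the left half-line.}
Here $v_2=1+e_1$ and $\det B=e_2=\ve^4wv_2$. Set $\ell=\ve^2$, $q=e_1/\ve$ and $G=\ve e_1'$. We then regard $q,w,G,N$ as functions of $-y\ge0$, and call this variable $y$ again. From \eqref{eq:half} we obtain $q'=-G/\ell$, $w'=N/v_2^2$, and \eqref{eq:GN} with
\[
a=\frac1w+\frac{\ve^5q}{v_2},\qquad b=\frac1{v_2},\qquad\mu=\frac{\ve^2q}{wv_2},\qquad\nu=\frac{\ve^3w}a.
\]
The initial values are
\[
q(0)=\gamma_1\gamma_2+O(\ve),\qquad G(0)=\beta f_1/\gamma_2+O(\ve^2).
\]

Let $[0,y_*)$ be the maximal interval on which the solution exists and $w<\gamma_2+f_2+1$. On it, $q>0$ decreases and $w$ increases. Hence $a\ge c$, $b=1+O(\ve)$ and $\mu,\nu\le\ve$ for small $\ve$. Lemma~\ref{l:GN} gives
\[
w(y)=\gamma_2+f_2E(y)+O(\ve).
\]
Consequently $a(y)=1/\gamma_2+O(\ve+y)$, and so
\[
G_0(\ell r)=\frac{\beta f_1}{\gamma_2}\exp\Big(-\frac{r^2}{2\gamma_2}\Big)+O\big(\ve\exp(-cr^2)\big).
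\]
Using Lemma~\ref{l:GN} once more, we find
\[
q(y)=\gamma_1\gamma_2-\frac{f_1}{\sqrt{\gamma_2}}E\Big(\frac y{\ell\sqrt{\gamma_2}}\Big)+O(\ve)\ge\Theta_1(\mathbf p)-C\ve\ge c.
\]
The formulas for $w$ and $q$ show that $y_*=\infty$. By monotonicity, $q$ and $w$ have limits, and these equal $\Theta_1(\mathbf p)+O(\ve)$ and $\Theta_2(\mathbf p)+O(\ve)$. Since $\ve^{-4}e_2=w(1+\ve q)$, the proof is complete.
\end{proof}

\begin{lemma}\label{l:three}
The map $\Theta$ has a regular value $z^*\in(0,\infty)^4$ with at least three preimages.
\end{lemma}

\begin{proof}
Let $z\in[0,\infty)^4$ with $z_3>0$, and let $\gamma\in(0,z_2)$. The point
\[
\mathbf p=\big(z_1\gamma^{-1}+z_3\gamma^{-3/2},\ \gamma,\ z_3,\ z_2-\gamma\big)\in(0,\infty)^4
\]
satisfies $\Theta_i(\mathbf p)=z_i$ for $i\le3$. The remaining equation is
\[
\psi_z(\gamma):=z_3\gamma-(z_2-\gamma)\Big(\frac{\gamma^{3/2}}{z_3+z_1\sqrt\gamma}+\frac1{\sqrt{z_3}}\Big)-z_4=0.
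\]
For $z=(0,80,16,0)$ this is \eqref{eq:toy}, since $16\psi_z(\gamma)=256\gamma-(80-\gamma)(\gamma^{3/2}+4)$. We compute
\[
\begin{array}{c|cccc}\gamma&1&4&16&64\\\hline16\psi_z(\gamma)&-139&112&-256&8128\end{array}
\]
The three sign changes persist for nearby $z$. So every $z$ in a non-empty open subset of $(0,\infty)^4$ has at least three preimages. By Sard's theorem, this subset contains a regular value.
\end{proof}

\subsection{Return to the full system}

\begin{proof}[Proof of Theorem~\ref{thm:prof}]
By Lemma~\ref{l:three} and the inverse function theorem, there is a closed ball $\mathcal B$ about $z^*$ on which $\Theta$ has three continuous right inverses $\pi_1,\pi_2,\pi_3$ with disjoint ranges. We take its radius $\varrho$ smaller than $\frac12\min_iz_i^*$, and put $\mathcal P=\bigcup_j\pi_j(\mathcal B)$.

\smallskip
\emph{Step 1: choice of $\ve$.}
By Proposition~\ref{p:lim}, we can fix $\ve$ such that the sharp-interface solutions satisfy $|\Lambda(e)-\Theta(\mathbf p)|<\varrho/4$ on $\mathcal P$. In particular, $e(\pm\infty)\in(0,\infty)^2$. By Lemma~\ref{l:tail}(a), their fluxes $F_1,F_2$ vanish at $\pm\infty$.

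\smallskip
\emph{Step 2: choice of $\sigma$.}
Keep $\delta=0$, and let $s$ be given by \eqref{eq:s} with
\[
(s_-,s_+)\in\mathcal Q_\sigma:=[\sigma,3\sigma]\times[1-3\sigma,1-\sigma].
\]
Consider sequences $\sigma_k\to0$, $(s_-^k,s_+^k)\in\mathcal Q_{\sigma_k}$ and $\mathbf p_k\to\mathbf p$ in $\mathcal P$. Then $s^k\to\mathbf 1_{\{y>0\}}$ in $L^1_{\rm loc}$ and uniformly on $\{|y|\ge1\}$. Also $\int_{|y|\ge1}|(s^k)'|\to0$.

By Gronwall's lemma, the solutions $(g^k,Z^k)$ of \eqref{eq:red}, \eqref{eq:data} converge locally uniformly to the sharp-interface solution. Hence so do $(e^k,F_1^k,F_2^k)$ on $\{|y|\ge1\}$. By \eqref{eq:A0}, these functions solve \eqref{eq:tail} with
\[
P^k=B(e,s^k)^{-1},\qquad r^k=-B(e,s^k)^{-1}\mathbf b(e)\,(s^k)'.
\]
Lemma~\ref{l:tail}(b) shows that they are global for large $k$, and that $\Lambda(e^k)\to\Lambda(e)$. Since $\mathcal P$ is compact, we can therefore fix $\sigma$ such that, for all parameters in $\mathcal P\times\mathcal Q_\sigma$, the solution is global and
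\[
|\Lambda(e)-\Theta(\mathbf p)|<\varrho/2.
\]

\emph{Step 3: choice of $\delta$.}
Step~2 provides a family of solutions of \eqref{eq:full} with $\delta=0$, indexed by $\mathcal P\times\mathcal Q_\sigma$. Their limits lie in $(0,\infty)^2\times(0,1)$, and their fluxes vanish at $\pm\infty$ by Lemma~\ref{l:tail}(a).

For $\delta>0$ we solve \eqref{eq:full} with the same values of $X(0)$ and $F(0)$. This is a regular perturbation of the form \eqref{eq:tail}, with $P=\mathbb A_\delta(X)^{-1}$ and $r=0$. Apply Lemma~\ref{l:tail}(b) along $\delta_k\to0$ and convergent sequences of parameters. We conclude that, for small $\delta$, all these solutions are global, have limits, and stay in a fixed compact subset of $(0,\infty)^2\times(0,1)$. Moreover,
\begin{equation}\label{eq:close}
|\Lambda(e)-\Theta(\mathbf p)|<3\varrho/4,\qquad|s(\pm\infty)-s_\pm|<\sigma/2.
\end{equation}
Fix such a $\delta$, so small that also $U_0$ is bounded below by a positive constant. Each solution is then a profile, for coefficients satisfying \eqref{H}. By Lemmas~\ref{l:coer} and~\ref{l:tail}, its limits depend continuously on the parameters.

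\smallskip
\emph{Step 4: matching the limits.}
For $j=1,2,3$, define a continuous map
\[
T_j:\mathcal B\times\mathcal Q_\sigma\to\R^6,\qquad T_j(z,s_-,s_+)=\big(\Lambda(e),s(-\infty),s(+\infty)\big),
\]
using the solution from Step~3 with parameters $(\pi_j(z),s_-,s_+)$. Let $\zeta^*=(z^*,2\sigma,1-2\sigma)$ be the centre of $\mathcal B\times\mathcal Q_\sigma$. By \eqref{eq:close}, the map $\zeta\mapsto\zeta^*+\zeta-T_j(\zeta)$ sends this compact convex set into itself. Brouwer's theorem gives $\zeta_j$ with $T_j(\zeta_j)=\zeta^*$.

The three corresponding profiles have the same limits $u_\pm\in\cS$. They are distinct, because $(X(0),F(0))$ determines $\mathbf p$ and the ranges of the $\pi_j$ are disjoint.

\smallskip
\emph{Step 5: openness and larger $n$.}
Keep the change of variables and the shooting data fixed, and perturb $(K_{ij})$ slightly. By Lemma~\ref{l:tail} and compactness, the conclusions of Step~3 persist. The margins in \eqref{eq:close} also allow us to move $\zeta^*$ slightly. This proves the assertion on the interior.

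For $n>3$, replace species $3$ by $n-2$ copies, each of density $U_3/(n-2)$. Give every copy the coefficients of species $3$ with species $0,1,2$, and let the coefficient between two copies be $1$. The fluxes between copies vanish, so each of the three profiles yields a profile of the larger system.
\end{proof}

\section{Non-uniqueness in bounded domains}\label{sec:loc}

Let $D=B_R(x_0)\Subset\Om$ and $\varrho(x)=|x-x_0|-R$. We show that every profile is realised along $\partial D$ by an entropy solution. No stability of the profile is needed.

\begin{proposition}\label{p:loc}
Assume \eqref{H}, and let $U$ be a profile joining $u_-$ to $u_+$. There is a global entropy solution $u$, with datum $\uin$ as in Theorem~\ref{thm:non}, such that
\[
\|u(t)-U(\varrho/\sqrt{2t})\|_{L^2(\Om)}^2=O(t)\qquad\text{as }t\downarrow0.
\]
\end{proposition}

\begin{proof}
Let $\cG$ be the space of smooth $W:\R\to\T$ for which there is $\vartheta>0$ such that $W$ and all its derivatives are $O(e^{-\vartheta y^2})$. Let $\cG[\tau]$ denote the polynomials in $\tau$ with coefficients in $\cG$. Lemma~\ref{l:tail}(a) and the equation $A(U)U''=-yU'$ show that $U'\in\cG$.

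\smallskip
\emph{Step 1: approximate solutions.}
Put $\tau=\log\sqrt{2t}$ and $y=\varrho/\sqrt{2t}$. For $u=V(\tau,y)$ we have $2t(\partial_tu-A(u)\Delta u)=\mathcal N(V)$, where
\[
\mathcal N(V)=\partial_\tau V-yV'-A(V)V''-\frac{(d-1)e^\tau}{R+e^\tau y}A(V)V'.
\]
Given $M\ge2$, we take $V=\sum_{k=0}^Me^{k\tau}V_k$ with $V_0=U$. We require the coefficient of $e^{k\tau}$ in the expansion of $\mathcal N(V)$ to vanish for $1\le k\le M$. This means
\[
(\partial_\tau+k-\cL)V_k=\sum_{0<i<k}A(V_i)V_{k-i}''+(d-1)\sum_{i+j+l=k-1}\frac{(-y)^l}{R^{l+1}}A(V_i)V_j',
\]
where
\begin{equation}\label{eq:L}
\cL W=A(U)W''+yW'+A(W)U''.
\end{equation}
By Lemma~\ref{l:lin}, these equations can be solved successively with $V_k\in\cG[\tau]$. Every remaining term of $\mathcal N(V)$ contains a factor $e^{(M+1)\tau}$ and a factor in $\cG[\tau]$. Hence $\mathcal N(V)=O(e^{M\tau})$ as $\tau\to-\infty$, uniformly for $|\varrho|\le R/2$.

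Choose $\chi\in C_c^\infty(\Om\cap\{|\varrho|<R/2\};[0,1])$ equal to $1$ near $\partial D$, and set
\[
\tu=\chi V+(1-\chi)\uin.
\]
On the part of the support of $\chi$ where $\chi\ne1$, the difference $V-\uin$ and its derivatives are $O(e^{-c/t})$. So there is $t_0=t_0(M)>0$ such that, for $0<t\le t_0$, the function $\tu$ is smooth, $\cS$-valued and constant near $\partial\Om$, and
\begin{equation}\label{eq:app}
\begin{gathered}
\|\nabla\tu\|_{L^\infty}^2\le\frac{\|U'\|_{L^\infty}^2+1}{2t},\qquad
\|\partial_t\tu-A(\tu)\Delta\tu\|_{L^\infty}\le C_Mt^{M/2-1},\\
\|\tu(t)-U(\varrho/\sqrt{2t})\|_{L^2}^2\le C_Mt.
\end{gathered}
\end{equation}
For the last bound, note that each $e^{k\tau}V_k$ with $k\ge1$ has squared $L^2(\Om)$ norm $O(t^{3/2}|\log t|^C)$.

\smallskip
\emph{Step 2: exact solutions.}
Let $t_m\downarrow0$. By Theorem~\ref{thm:ex} there is an entropy solution $u^m$ on $[t_m,\infty)$ with $u^m(t_m)=\tu(t_m)$. By \eqref{eq:res}, \eqref{eq:app} and Young's inequality, $\mathcal E_m=\int_\Om h(u^m|\tu)$ satisfies
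\[
\mathcal E_m'\le\frac\alpha t\mathcal E_m+C_Mt^{M-1}\quad\text{on }(t_m,t_0),\qquad\mathcal E_m(t_m)=0.
\]
Here $\alpha$ depends on $(K_{ij})$, $d$ and $\|U'\|_{L^\infty}$, but \emph{not on $M$}. We may therefore choose $M>\alpha$. Integrating $(t^{-\alpha}\mathcal E_m)'\le C_Mt^{M-\alpha-1}$ then gives
\begin{equation}\label{eq:flat}
\|u^m(t)-\tu(t)\|_{L^2}^2\le Ct^M\qquad\text{on }[t_m,t_0],
\end{equation}
with $C$ independent of $m$.

Consider the shifted solutions $u^m(\cdot+t_m)$. By Theorem~\ref{thm:ex}, they and the square roots of their components are bounded in $L^2(0,T;H^1)$ for every $T$. Their time derivatives are thus bounded in $L^2(0,T;(H^1)^*)$. By the Aubin--Lions lemma, a diagonal subsequence converges strongly in $L^2(0,T;L^2)\cap C([0,T];(H^1)^*)$ and weakly in $L^2(0,T;H^1)$, for every $T$.

Since $A$ is linear, the limit $u$ is a weak solution. It inherits the bound on the square roots, so it is a global entropy solution. Its datum is $\lim_m\tu(t_m)=\uin$. Finally, \eqref{eq:flat} passes to the limit by weak lower semicontinuity, and the last bound in \eqref{eq:app} completes the proof.
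\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Apply Proposition~\ref{p:loc} to the three profiles $U^{(j)}$ of Theorem~\ref{thm:prof}. In polar coordinates we find, for the resulting solutions and $i\ne j$,
\[
\lim_{t\downarrow0}\frac{\|u^{(i)}(t)-u^{(j)}(t)\|_{L^2(\Om)}^2}{\sqrt{2t}}=|\partial D|\int_\R|U^{(i)}-U^{(j)}|^2\dd y>0.\qedhere
\]
\end{proof}

\appendix
\section{Two auxiliary lemmas}\label{app:aux}

\begin{lemma}\label{l:GN}
Let $\ell>0$, and let $G,N$ solve \eqref{eq:GN} on $[0,y_*)$ with $G(0),N(0)>0$. Suppose that the coefficients are continuous, with $a,b>0$ and $0\le\mu,\nu\le\ve\le\frac12$. Put $S=2(G(0)+N(0))$ and
\[
G_0(y)=G(0)\exp\Big(-\ell^{-2}\int_0^yra(r)\dd r\Big),\qquad N_0(y)=N(0)\exp\Big(-\int_0^yrb(r)\dd r\Big).
\]
Then $0\le G-G_0\le\ve S$ and $0\le N-N_0\le\ve S$. Moreover,
\[
\frac1\ell\int_0^{y_*}(G-G_0)\le\ve S\Big(1+\frac1{\inf a}\Big),\qquad\int_0^{y_*}(N-N_0)\le\ve S\Big(1+\frac1{\inf b}\Big).
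\]
\end{lemma}

\begin{proof}
The system is cooperative, so $G\ge G_0>0$ and $N\ge N_0>0$. Adding the two equations and integrating gives
\[
\int_0^{y_*}\big(\ell^{-2}yaG+ybN\big)\dd y\le S.
\]
Integrating the equation for $G-G_0$, we then obtain
\[
(G-G_0)(y)+\ell^{-2}\int_0^yra\,(G-G_0)\dd r=\int_0^y\mu\,rbN\dd r\le\ve S.
\]
The first term gives the pointwise bound, which controls the integral over $\{y\le\ell\}$. The second term controls the integral over $\{y\ge\ell\}$. The argument for $N$ is the same, with $1$ in place of $\ell$.
\end{proof}

\begin{lemma}\label{l:lin}
Let $U$ be a profile, let $\cL$ be given by \eqref{eq:L}, and let $k\in\R$. Then $\partial_\tau+k-\cL$ maps $\cG[\tau]$ onto itself.
\end{lemma}

\begin{proof}
It suffices to treat a right-hand side $\tau^jf$ with $f\in\cG$. Let $\phi=e^{\vartheta y^2}$ with $\vartheta>0$ small, and write $H=H(U(y))$. Let $\mathcal X$ be the complexification of $L^2(\R,\phi\dd y;\T)$, with scalar product $\int W\cdot H\overline Z\,\phi$. For small $\vartheta$ we have $f\in\mathcal X$. The space
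\[
\mathcal V=\{W\in\mathcal X:W',\,yW\in\mathcal X\}
\]
is densely and compactly embedded in $\mathcal X$.

The operator $-\cL$ is associated with the bounded form on $\mathcal V$ given by
\[
\mathfrak a(W,Z)=\int_\R\Big(W'\cdot\big(A(U)^TH\overline Z\,\phi\big)'-\big(yW'+A(W)U''\big)\cdot H\overline Z\,\phi\Big)\dd y.
\]
We use Lemma~\ref{l:coer}, the decay of $U'$, and the identity
\[
-\operatorname{Re}\int_\R yW'\cdot H\overline W\phi=\frac12\int_\R W\cdot(yH\phi)'\,\overline W.
\]
With $c,C$ independent of $\vartheta$, they give
\[
\operatorname{Re}\mathfrak a(W,W)\ge\int_\R\Big(c|W'|^2+c\vartheta y^2|W|^2-C(1+\vartheta|y|)|W||W'|-C|W|^2\Big)\phi\dd y.
\]
For small $\vartheta$, Young's inequality yields $\operatorname{Re}\mathfrak a(W,W)\ge c_\vartheta\|W\|_{\mathcal V}^2-C\|W\|_{\mathcal X}^2$. By the Lax--Milgram theorem, $\cL$ has compact resolvent in $\mathcal X$. The resolvent is therefore meromorphic on $\mathbb C$.

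Integrating over a small circle about $0$, define
\[
W(\tau)=\operatorname{Re}\frac{j!}{2\pi\mathrm i}\oint e^{\zeta\tau}\zeta^{-j-1}(\zeta+k-\cL)^{-1}f\dd\zeta.
\]
Then $(\partial_\tau+k-\cL)W=\tau^jf$. By the residue theorem, $W=\sum_l\tau^lW_l$ is a polynomial with coefficients in the domain of $\cL$. They satisfy
\[
(k-\cL)W_l=\delta_{lj}f-(l+1)W_{l+1}.
\]
Since $A(U)$ is uniformly invertible on $\T$, these equations express $W_l''$ linearly in terms of $f$, $W_l$, $W_l'$ and $W_{l+1}$. The coefficients and all their derivatives grow at most linearly. By induction, all derivatives of all $W_l$ lie in $L^2(e^{\vartheta'y^2}\mathrm dy)$ for every $\vartheta'<\vartheta$. Sobolev's embedding now gives $W_l\in\cG$.
\end{proof}

\section{Notations}\label{app:not}
\begin{itemize}
\item The letters $c,C$ denote positive constants that may change from line to line. We write $a\sim b$ if $ca\le b\le Ca$.
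\item Function spaces are understood componentwise, and the colon denotes the Frobenius product.
\item For $p\in\R^{n+1}$ and $J\in\R^{(n+1)\times d}$ with rows $J_i$, we write $p\cdot J=\sum_ip_iJ_i$.
\item $|\partial D|$ is the surface measure of $\partial D$, equal to $2$ if $d=1$.
\end{itemize}

\end{document}
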